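\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\St}{\mathrm{St}}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}

\begin{document}
\parindent0ex
\parskip1ex

\title{The largest Erd\H os-Ko-Rado sets of flags of type $\{a,b\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma(n,T)$ be the graph on the flags of type $T$ of an $n$-set in which flags in general position are adjacent. We determine its independence number for every $n$ and every type $T=\{a,b\}$, and in all non-trivial cases we find all largest independent sets. This solves a problem of Metsch and proves a conjecture of Heering. For arbitrary types we determine the independence ratio up to an error that tends to zero as $\min T+n-\max T$ tends to infinity. No computer is used.
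\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. A \emph{flag} of $[n]$ is a chain of non-empty proper subsets of $[n]$, and its \emph{type} is the set of the cardinalities of its members. Flags $f$ and $f'$ are in \emph{general position} if all $X\in f$ and $X'\in f'$ satisfy $X\cap X'=\emptyset$ or $X\cup X'=[n]$. For $\emptyset\ne T\subseteq[n-1]$ this relation defines a graph $\Gamma(n,T)$ on the flags of type $T$. For a graph $\Gamma$ we write $V\Gamma$ for its vertex set, $\alpha(\Gamma)$ for its independence number and $\iota(\Gamma)=\alpha(\Gamma)/|V\Gamma|$ for its \emph{independence ratio}.

When $|T|=1$, the number $\alpha(\Gamma(n,T))$ is given by the Erd\H os-Ko-Rado theorem \cite{EKR}. Metsch \cite{Metsch} began the study of other types and asked for the solution when $T=\{a,b\}$ with $a<b$. He showed that this is easy if $b\le\frac n2$ or $a\ge\frac n2$ or $a+b=n$, and that complementation reduces everything else to the case
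\[
a+b<n<2b .
\]
In this case he constructed independent sets and proved that the best of them are largest if $a+3b\le 2n$ or $(a,b)=(1,n-2)$. Heering \cite{Heering} added $(a,b)=(1,n-3)$, and conjectured that $\alpha(\Gamma(n,\{1,n-s\}))=\binom n{s+1}+\frac1s\binom{s^2}{s+1}$ for $s\ge2$ and large $n$. The results for $(1,n-2)$ and $(1,n-3)$ both rest on a computer for the induction basis. To our knowledge no other infinite family has been settled. We settle all of them.

\begin{theorem}\label{main}
Let $a,b,n$ be positive integers with $a+b<n<2b$. Put
\[
s=n-b,\qquad \nu=s+1+\frac{s(s-1)}a,\qquad h=\min\{n,\lfloor\nu\rfloor\}.
\]
Then
\[
\alpha(\Gamma(n,\{a,b\}))=\binom{h-1}{s-1}\binom{h-s}{a}+\binom{a+s-1}{a-1}\left(\binom n{a+s}-\binom h{a+s}\right).
\]
\end{theorem}

This is the size of the best examples in \cite{Metsch}, so Problem 4 of that paper has a negative answer. For $a=1$ we obtain Heering's conjectured value for all $n\ge s^2$ with $n>2s$. The open values $\alpha(\Gamma(8,\{2,5\}))$ and $\alpha(\Gamma(9,\{2,6\}))$ from Problems 1 and 2 of \cite{Metsch} are $230$ and $510$.

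Theorem 1.1 of \cite{Metsch} states that the flags of type $T\cup\{b\}$ whose $b$-set avoids a fixed point form a largest independent set when $\max T+3b\le 2n<4b$. We obtain the exact range for this statement, and also the answer outside that range.

\begin{corollary}\label{cor}
Let $T\ne\emptyset$ and $a=\max T$, and suppose that $a+b<n<2b$. Then $\Gamma(n,T\cup\{b\})$ and $\Gamma(n,\{a,b\})$ have the same independence ratio. In particular, $\alpha(\Gamma(n,T\cup\{b\}))=\binom{n-1}b|V\Gamma(b,T)|$ if and only if $a(b-1)\le(n-b)(n-b-1)$.
\end{corollary}

Our second theorem describes the case of equality. We write a flag of type $\{a,b\}$ as a pair $(A,B)$ with $A\subseteq B$.

\begin{theorem}\label{classification}
In the situation of Theorem \ref{main}, the largest independent sets of $\Gamma(n,\{a,b\})$ are exactly the sets obtained as follows. Choose
\begin{itemize}
\item a set $K\subseteq[n]$, where $|K|=n$ if $n<\nu$, and $\nu-1\le|K|\le\nu$ if $n\ge\nu$,
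\item a linear order on $[n]\setminus K$,
\item an intersecting family $\C$ consisting of $\binom{|K|-1}{s-1}$ subsets of $K$ of size $s$.
\end{itemize}
Take all flags $(A,B)$ such that, with $C=[n]\setminus B$, either $(A\cup C)\setminus K$ is non-empty and its first element lies in $A$, or $A\cup C\subseteq K$ and $C\in\C$.
\end{theorem}

If $a+b\le n-2$, then $|K|>2s$, so $\C$ consists of the $s$-subsets of $K$ through one point. Up to a permutation of $[n]$ we then get only the examples of Metsch. If $a+b=n-1$, then $|K|=2s$ is allowed, and $\C$ may be any choice of one set from each pair of complementary $s$-subsets of $K$. For $s=3$ there are 13 such families up to isomorphism \cite{PR}. Together with the example for $|K|=7$, they account for the 14 largest independent sets of $\Gamma(7,\{2,4\})$ that were found by computer in \cite{Metsch}.

For arbitrary types we do not have an exact formula, but we can solve the problem asymptotically.

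\begin{theorem}\label{general}
For $\emptyset\ne T\subseteq[n-1]$ put $\ell=\min T+n-\max T$ and
\[
\rho=\max\left\{\frac{\min\{a,n-b\}}{a+n-b}\ :\ a,b\in T,\ a\le b\right\}.
\]
Then $\rho\le\iota(\Gamma(n,T))\le\rho+24\sqrt{(\ln\ell)/\ell}$.
\end{theorem}

The proof of Theorem \ref{main} uses shifting, which was extended to flags by Heering. Like him, we compare the members of a shifted independent set that have $1\notin B$ with the non-members that have $1\in A$. The new step is to fix in addition one point of $A$ in the former flags. This produces an independent set of $\Gamma(n-2,\{a-1,b-1\})$, whose neighborhood can be estimated by induction and a lemma of Zhang \cite{Zhang}. Theorem \ref{general} is derived from an argument of T\'oth \cite{Toth} on direct products of graphs.

Section 2 collects the tools and Section 3 treats the examples. Theorems \ref{main}, \ref{classification} and \ref{general} are proved in Sections 4, 5 and 6. Section 7 lists what remains open.

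\section{Basic observations}

\begin{notation}
For a set $U$ of vertices of a graph, $N(U)$ is the set of vertices with a neighbor in $U$, and $N[U]=U\cup N(U)$. The \emph{density} of a set $X$ in a finite set $Y$ is $|X\cap Y|/|Y|$. If $Y$ is not named, it is the whole vertex set.

Let $0\le a<s$ and $n\ge 2s$. The vertices of the graph $G(n,a,s)$ are the \emph{words} $x\in\{1,0,-1\}^n$ with $a$ letters $1$ and $s$ letters $-1$. We abbreviate these letters to $+$ and $-$, and denote the sets of their positions by $A(x)$ and $C(x)$. Two words are adjacent, written $x\sim y$, if
\[
x_i+y_i\in\{0,-1\}\quad\text{for all }i\in[n].
\]
\end{notation}

Equivalently, $C(x)\cap C(y)=\emptyset$, $A(x)\subseteq C(y)$ and $A(y)\subseteq C(x)$. So a neighbor $y$ of $x$ is obtained by taking for $A(y)$ any $a$-subset of $C(x)$, and for $C(y)$ the set $A(x)$ together with any $s-a$ positions at which $x$ is zero. The symmetric group is transitive on the vertices and on the edges of $G(n,a,s)$.

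\begin{lemma}\label{basic}
\begin{enumerate}
\item If $a\ge1$ and $n>2s$, then $x\mapsto(A(x),[n]\setminus C(x))$ is an isomorphism from $G(n,a,s)$ to $\Gamma(n,\{a,n-s\})$.
\item If $a=0$ or $n=2s$, then $x\sim y$ if and only if $C(x)\cap C(y)=\emptyset$.
\item If $n>2s$, then $G(n,a,s)$ is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a+b<n<2b$, flags $(A,B)$ and $(A',B')$ are in general position exactly when $B\cup B'=[n]$ and $A\cap B'=A'\cap B=\emptyset$. This gives (a), and (b) is clear.

For (c), let $x_i\ne0=x_j$. Then $x$ has a neighbor $y$ with $y_i=y_j$: we can arrange $y_i=y_j=-$ if $x_i=+$, and $y_i=y_j=0$ if $x_i=-$. This $y$ is also adjacent to the word obtained from $x$ by exchanging the letters at $i$ and $j$. Such exchanges lead from any word to any other.
\end{proof}

The next lemma is \cite[Proposition 2.3]{Zhang}. We include the short proof.

\begin{lemma}\label{zhang}
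Every independent set $U$ of a finite vertex-transitive graph $G$ satisfies $|U|\le\iota(G)|N[U]|$. If equality holds, then $U\cup(I\setminus N[U])$ is a largest independent set for every largest independent set $I$.
\end{lemma}
\begin{proof}
The set $U\cup(I\setminus N[U])$ is independent, so $|U|\le|I\cap N[U]|$. By transitivity, the average of $|I\cap N[U]|$ over all largest independent sets $I$ is $\iota(G)|N[U]|$. Both statements follow.
\end{proof}

For $i<j$ let $\tau=\tau_{ij}$ exchange the letters at $i$ and $j$. Given a set $\F$ of words, we form $S_{ij}(\F)$ by replacing $x$ by $\tau x$ for every $x\in\F$ with $x_i<x_j$ and $\tau x\notin\F$. We call $\F$ \emph{shifted} if $S_{ij}(\F)=\F$ for all $i<j$. This means that we stay in $\F$ when we exchange two letters so that the larger one moves to the left. The following lemma is due to Heering \cite{Heering}.

\begin{lemma}\label{shift}
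If $\F$ is independent in $G(n,a,s)$, then so is $S_{ij}(\F)$. Finitely many such operations turn $\F$ into a shifted independent set of the same size.
\end{lemma}
\begin{proof}
Suppose that $x,y\in S_{ij}(\F)$ are adjacent. We may assume that $y\notin\F$, so $y_i>y_j$ and $\tau y\in\F$. Since $\tau x\sim\tau y$, we have $\tau x\notin\F$. Hence $x\in\F$, and as $x$ was not replaced, $x_i\ge x_j$. Now $x_i+y_j$ and $x_j+y_i$ lie between $x_j+y_j$ and $x_i+y_i$, and thus in $\{0,-1\}$. Therefore $x\sim\tau y$, a contradiction. Every operation that changes $\F$ decreases $\sum_{x\in\F}\sum_i ix_i$, so the process stops.
\end{proof}

We shall use the Erd\H os-Ko-Rado theorem in the following form \cite{EKR,HM}. For $n\ge2s\ge2$, an intersecting family of $s$-subsets of $[n]$ has density at most $s/n$. If $n>2s$, equality holds only for the family of all $s$-sets through a point.

\section{Examples}

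\begin{example}\label{example}
Let $1\le a<s$ and $2s\le h\le n$. Choose an $h$-subset $K$ of $[n]$, a linear order on $[n]\setminus K$, and an intersecting family $\C$ of $\binom{h-1}{s-1}$ subsets of $K$ of size $s$. Let $\F$ consist of the words $x$ of $G(n,a,s)$ that satisfy one of the following conditions.
\begin{itemize}
\item[(I)] The word $x$ is not zero outside $K$, and its first non-zero letter outside $K$ is $+$.
\item[(II)] The word $x$ is zero outside $K$, and $C(x)\in\C$.
\end{itemize}
\end{example}

The sets $\F_i(n,a,b)$ and $\bar\F_i(n,a,b)$ of \cite{Metsch} are special cases with $h=n-i$.

The set $\F$ is independent. Indeed, let $x,y\in\F$ be adjacent. They do not both satisfy (II), so there is a first position $p$ outside $K$ at which one of them, say $x$, is non-zero. Then $x_p=+$ and hence $y_p=-$, which contradicts $y\in\F$.

Among the words that are zero outside $K$, the set $\F$ has density $s/h$. Among the others it has density $a/(a+s)$. So the density of $\F$ is
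\begin{equation}\label{delta}
\delta_h(n)=\frac a{a+s}+\left(\frac sh-\frac a{a+s}\right)\binom h{a+s}\Big/\binom n{a+s}.
\end{equation}
Multiplication by the number $\binom n{a+s}\binom{a+s}a$ of words gives the expression in Theorem \ref{main}. From \eqref{delta} we also get
\begin{equation}\label{rec}
\delta_h(h)=s/h,\qquad n\,\delta_h(n)=a+(n-a-s)\,\delta_h(n-1)\quad\text{for }n>h.
\end{equation}

\begin{notation}
For $1\le a<s$ put
\[
\nu(a,s)=s+1+\frac{s(s-1)}a=2s+1+\frac sa(s-a-1)\ \ge\ 2s+1,
\]
and $\gamma(n,a,s)=\delta_h(n)$ with $h=\min\{n,\lfloor\nu(a,s)\rfloor\}$. Put $\nu(0,s)=\infty$ and $\gamma(n,0,s)=s/n$. Thus $\gamma(n,a,s)=s/n$ whenever $2s\le n\le\nu(a,s)$, and $\iota(G(n,a,s))\ge\gamma(n,a,s)$ in all cases.

When $a\ge1$ and $n>2s$ we use the abbreviations $\nu=\nu(a,s)$, $\gamma=\gamma(n,a,s)$,
\[
\gamma^+=\frac{a+(n-a-s)\,\gamma(n-1,a,s)}n,
\]
and $(n',a',s')=(n-2,a-1,s-1)$, $G'=G(n',a',s')$, $\nu'=\nu(a',s')$, $\gamma'=\gamma(n',a',s')$. Notice that $n'>2s'$.
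\end{notation}

The role of $\nu$ comes from the following identity, valid for all real $t>1$:
\begin{equation}\label{tie}
a+(t-a-s)\frac s{t-1}=s+\frac{a(t-\nu)}{t-1}.
\end{equation}
If $\nu$ is an integer, then \eqref{rec} and \eqref{tie} show that $\delta_{\nu-1}(n)=\delta_\nu(n)$ for $n\ge\nu$. Hence all sets described in Theorem \ref{classification} have density $\gamma$.

\begin{lemma}\label{numbers}
Let $1\le a<s$ and $n>2s$.
\begin{enumerate}
\item We have $\gamma=\max\{s/n,\gamma^+\}$. Moreover $\gamma=s/n$ if and only if $n\le\nu$, and $\gamma=\gamma^+$ if and only if $n\ge\nu$.
\item We have $\nu'\ge\nu-2$, and the inequality is strict if $s\ge a+2$.
\item If $n>\nu$, then $\gamma'<a/(a+s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $n\le\nu$, then $\gamma=s/n$ and $\gamma(n-1,a,s)=s/(n-1)$, so the claim is \eqref{tie}. If $n>\nu$, then $\gamma=\gamma^+$ by \eqref{rec}. By induction $\gamma(n-1,a,s)\ge s/(n-1)$, so \eqref{tie} gives $\gamma^+>s/n$.

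(b) This is trivial for $a=1$. For $a\ge2$ it follows from the second expression for $\nu$, because $s'/a'>s/a$.

(c) We have $s'/(\nu-2)=a/(a+s)$. If $n'\le\nu'$, then $\gamma'=s'/n'<s'/(\nu-2)$, as required. So let $n'>\nu'$, which implies $a'\ge1$. Put $c=a'+s'$ and $t_0=\lfloor\nu'\rfloor+1\le n'$. Since $a'\nu'=s'c-(s'-a')$, we have $s'/\lfloor\nu'\rfloor>a'/c$. By \eqref{delta}, the number $\gamma(t,a',s')$ therefore decreases for $t\ge\lfloor\nu'\rfloor$. Using \eqref{rec} we find $\gamma'\le\gamma(t_0,a',s')=\varphi(t_0)$, where
\[
\varphi(t)=\frac1t\left(a'+(t-c)\frac{s'}{t-1}\right)=\frac{ct-e}{t(t-1)},\qquad e=cs'+a'.
\]
The derivative of $\varphi$ has the sign of $-ct^2+2et-e$. It is negative for $t\ge2s'+1$, since then $ct\ge2cs'+c>2e$. Also $\varphi(\nu')=s'/\nu'$ by \eqref{tie} for the parameters $a',s'$. As $t_0>\nu'\ge2s'+1$, part (b) yields
\[
\gamma'<\varphi(\nu')=\frac{s'}{\nu'}\le\frac{s'}{\nu-2}=\frac a{a+s}.\qedhere
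\]
\end{proof}

\section{The independence number}

We prove two statements by a simultaneous induction.

\begin{proposition}\label{bound}
Let $0\le a<s$ and $n\ge2s$.
\begin{enumerate}
\item We have $\iota(G(n,a,s))=\gamma(n,a,s)$.
\item Suppose that $n\le\nu(a,s)$ and $0\le k\le s$. Among the words that begin with $k$ letters $-$, every shifted independent set has density at most $(s-k)/(n-k)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\F$ be a shifted independent set. By Lemma \ref{shift}, for (a) it suffices to show that $\F$ has density at most $\gamma(n,a,s)$. Notice that the case $k=0$ of (b) is a special case of (a). We use induction on $n$, for all $a$ and $s$ at once.

\underline{Part 1}. The cases $a=0$ and $n=2s$.

Let $0\le k\le s$, and let $x,y\in\F$, possibly equal, both begin with $k$ letters $-$. Assume that $C(x)\cap C(y)=[k]$. Then $n-2s+k\ge k$ positions lie outside $C(x)\cup C(y)$. Exchange the first $k$ letters of $x$ with its letters at $k$ of these positions. The resulting word lies in $\F$, since $\F$ is shifted, and it is adjacent to $y$ by Lemma \ref{basic} (b). This is impossible.

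So there is no such word $x$ if $k=s$. If $k<s$, the sets $C(x)\setminus[k]$ form an intersecting family of $(s-k)$-subsets of a set of size $n-k\ge2(s-k)$. The Erd\H os-Ko-Rado theorem gives (b), and $k=0$ gives (a).

\underline{Part 2}. Two ways of deleting positions.

From now on let $a\ge1$ and $n>2s$. For a position $j$, take the words of $\F$ with $x_j=0$ and delete position $j$. This gives a shifted independent set $\F^j$ of $G(n-1,a,s)$.

For $2\le v\le n$, take the words of $\F$ with $(x_1,x_v)=(-,+)$ and delete the positions $1$ and $v$. This gives a shifted set $U_v$ of vertices of $G'$. In the same way the words of $\F$ with $(x_1,x_v)=(+,-)$ give a set $W_v$. Since $\F$ is independent, $N(U_v)\cap W_v=\emptyset$. Since $\F$ is shifted, $U_v\subseteq W_v$. \emph{Hence $U_v$ is independent in $G'$.} By induction $\iota(G')=\gamma'$, so Lemma \ref{zhang} shows that
\begin{equation}\label{local}
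|W_v|+\beta|U_v|\le|W_v|+|N(U_v)|\le|VG'|,\qquad\text{where }\beta=\frac1{\gamma'}-1.
\end{equation}
Let $\mu_+$, $\mu_0$ and $\mu_-$ be the densities of $\F$ among the words with first letter $+$, $0$ and $-$. Every word with first letter $-$ has $a$ letters $+$, so $\mu_-$ is the average density of the sets $U_v$. Likewise $\mu_+$ is the average density of the sets $W_v$. Therefore
\begin{equation}\label{tradeoff}
\mu_++\beta\mu_-\le1.
\end{equation}

\underline{Part 3}. Proof of (b) for $k\ge1$.

Let $n\le\nu$, so that $n'\le\nu'$ by Lemma \ref{numbers} (b). Denote the density in question by $d_k$. We use downward induction on $k$ and distinguish the words by their letter at position $k+1$.

Among those with letter $0$, the density of $\F$ is at most $(s-k)/(n-k-1)$, by (b) for $\F^{k+1}$. Among those with letter $+$, it is at most
\[
\frac{s'-(k-1)}{n'-(k-1)}=\frac{s-k}{n-k-1},
\]
by (b) for $U_{k+1}$ with $k-1$ in place of $k$. The letter $-$ occurs with probability $(s-k)/(n-k)$, and for $k<s$ the density there is $d_{k+1}\le(s-k-1)/(n-k-1)$. Hence $d_s=0$, and for $k<s$
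\[
d_k\le\frac{n-s}{n-k}\cdot\frac{s-k}{n-k-1}+\frac{s-k}{n-k}\cdot\frac{s-k-1}{n-k-1}=\frac{s-k}{n-k}.
\]

\underline{Part 4}. Proof of (a).

Let $d$ be the density of $\F$. The induction hypothesis for $\F^1$ gives $\mu_0\le\gamma(n-1,a,s)$. Together with \eqref{tradeoff} this yields
\begin{equation}\label{total}
nd=a\mu_++(n-a-s)\mu_0+s\mu_-\le n\gamma^++(s-a\beta)\mu_-.
\end{equation}
If $n>\nu$, then $s-a\beta<0$ by Lemma \ref{numbers} (c), and so $d\le\gamma^+=\gamma$.

If $n\le\nu$, then $\gamma'=(s-1)/(n-2)$. Thus $\beta=(n-s-1)/(s-1)$ and $s-a\beta=a(\nu-n)/(s-1)\ge0$. Part 3 gives $\mu_-=d_1\le(s-1)/(n-1)$. From \eqref{total} and \eqref{tie} we get
\[
nd\le s+\frac{a(n-\nu)}{n-1}+\frac{a(\nu-n)}{n-1}=s.\qedhere
\]
\end{proof}

\begin{remark}\label{equality}
Let $a\ge1$ and $n>2s$, and let $\F$ be a shifted largest independent set. Part 4 shows the following. If $n>\nu$, then $\mu_-=0$. If $n\le\nu$, then equality holds in \eqref{tradeoff}, and hence throughout \eqref{local} for every $v$.
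\end{remark}

\textbf{Proof of Theorem \ref{main} and Corollary \ref{cor}.}
The theorem follows from Lemma \ref{basic} (a) and Proposition \ref{bound} (a).

For the corollary we use an observation from \cite[Section 2]{Metsch}. Consider two flags of type $T\cup\{b\}$ whose parts $(A,B)$ and $(A',B')$ of type $\{a,b\}$ are in general position. Then $A\cap B'=A'\cap B=\emptyset$. Their other members lie in $A$ and $A'$, so the flags themselves are in general position. Hence $\Gamma(n,T\cup\{b\})$ arises from $\Gamma(n,\{a,b\})$ by replacing every vertex by the same number of copies, which does not change the independence ratio. The number $\binom{n-1}b|V\Gamma(b,T)|$ corresponds to the ratio $s/n$. By Lemma \ref{numbers} (a) it is the independence number exactly when $n\le\nu$, that is, when $a(b-1)\le s(s-1)$.\qed

\section{The largest independent sets}

The \emph{star} $\St_p$ is the set of all words with $x_p=-$. It is independent and has density $s/n$. We call a position $p$ a \emph{head} of $\F$ if no word of $\F$ has $x_p=-$.

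\begin{lemma}\label{head}
Let $a\ge1$ and $n>2s$, and let $\F$ be a largest independent set of $G(n,a,s)$ with head $p$. Then $n\ge\nu$, the set $\F$ contains all words with $x_p=+$, and $\F^p$ is a largest independent set of $G(n-1,a,s)$.
\end{lemma}
\begin{proof}
The density of $\F$ is at most $\gamma^+$, with equality only if the last two statements hold. Now apply Lemma \ref{numbers} (a).
\end{proof}

\begin{proposition}\label{structure}
Let $0\le a<s$ and $n>2s$. Every largest independent set of $G(n,a,s)$ is a star, or $a\ge1$ and it has a head.
\end{proposition}

For $a=0$ this is part of the Erd\H os-Ko-Rado theorem. We use induction on $a$. So in the next three lemmas $a\ge1$ and $n>2s$, and the proposition is assumed for $G'$.

\begin{lemma}\label{tight}
Suppose that $n\le\nu$. If $U\ne\emptyset$ is independent in $G'$ and $|U|=\gamma'|N[U]|$, then $U$ is a largest independent set of $G'$.
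\end{lemma}
\begin{proof}
\underline{Case 1}. $s\ge a+2$.

Here $n'<\nu'$ by Lemma \ref{numbers} (b). By the induction hypothesis and Lemma \ref{head}, the largest independent sets of $G'$ are exactly the stars. By Lemma \ref{zhang}, for every position $q$ there is a position $p(q)$ with $U\cup(\St_q\setminus N[U])=\St_{p(q)}$. Thus
\[
U\subseteq\St_{p(q)}\quad\text{and}\quad\St_{p(q)}\setminus U\subseteq\St_q.
\]
Choose $q$ with $U\not\subseteq\St_q$ and put $p=p(q)$. Then $p\ne q$ and $U\supseteq\St_p\setminus\St_q$. As $n'-s'\ge2$, no star other than $\St_p$ contains $\St_p\setminus\St_q$. So $p(r)=p$ for all positions $r$, and $\St_p\setminus U$ lies in every star. No word does, so $U=\St_p$.

\underline{Case 2}. $s=a+1$.

Here $\nu=2s+1$, so $n'=2s'+1$ and $\gamma'=s'/n'$. We use the cycle method as in \cite{Metsch}. Identify the positions with the integers modulo $n'$. Let $x^t$ have the letter $0$ at $t$ and $t+1$, the letter $-$ at $t+2,t+4,\dots,t+2s'$, and the letter $+$ elsewhere. Then $x^t\sim x^{t+1}$, so these words form a cycle of length $n'$. Let $Z$ be an image of this cycle under a permutation of the positions.

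If $j=|U\cap Z|\ge1$, then $j\le s'$. These $j$ vertices have at least $j+1$ neighbors on the odd cycle $Z$, so $|N[U]\cap Z|\ge2j+1$. Hence for every $Z$ we have
\[
|U\cap Z|\le\gamma'\,|N[U]\cap Z|,
\]
with equality only if $N[U]$ contains $Z$ or is disjoint from $Z$. Averaging over all permutations shows that equality holds for every $Z$. Every edge lies on some $Z$ and $G'$ is connected, so $N[U]=VG'$. Thus $|U|=\gamma'|VG'|$.
\end{proof}

\begin{lemma}\label{shiftedcase}
A shifted largest independent set $\F$ of $G(n,a,s)$ is a star or has the head $1$.
\end{lemma}
\begin{proof}
We use the notation of Section 4 and may assume that $\mu_->0$. By Remark \ref{equality} we have $n\le\nu$, and for all $v$
\[
W_v=VG'\setminus N(U_v),\qquad |U_v|=\gamma'|N[U_v]|.
\]
By Lemma \ref{tight}, each $U_v$ is empty or a largest independent set. The average density of these sets satisfies $0<\mu_-\le(s-1)/(n-1)<\gamma'$, so both possibilities occur. Let $U_v=\emptyset$ and $U_u\ne\emptyset$.

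Then $W_v=VG'$, so $\F$ contains all words with $(x_1,x_v)=(+,-)$. Hence $W_u$ contains the star of $G'$ at the position $v$. But $W_u=VG'\setminus N(U_u)=U_u$, so $U_u$ is this star. This determines $v$. Thus $U_v$ is the only empty one among the sets, and every other $U_u$ is the star at $v$. This means that $\F$ contains all words with $x_1=x_v=-$. As $\F$ is shifted and $s\ge2$, it follows that $\St_v\subseteq\F$. Stars are largest independent sets for $n\le\nu$, so $\F=\St_v$.
\end{proof}

It remains to undo the shifting. As is usual in such arguments, we use connectivity.

\begin{lemma}\label{unshift}
Let $\F$ be a largest independent set of $G(n,a,s)$. If $S_{ij}(\F)$ is a star, then so is $\F$. If $S_{ij}(\F)$ has a head, then so has $\F$.
\end{lemma}
\begin{proof}
Put $\F^*=S_{ij}(\F)$ and $\tau=\tau_{ij}$. Let $p$ be a position such that $\F^*=\St_p$, or such that $p$ is a head of $\F^*$. Every set $\{x,\tau x\}$ contains equally many words of $\F$ and of $\F^*$. So the claim is clear if $p\notin\{i,j\}$.

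Let $p\in\{i,j\}$. A vertex of $G'$ has two extensions to a word with $\{x_i,x_j\}=\{+,-\}$. Exactly one of them lies in $\F^*$; in the case of a head this follows from Lemma \ref{head}. So exactly one of them lies in $\F$. This divides $VG'$ into two classes, and no edge joins the classes because $\F$ is independent. As $G'$ is connected, one class is empty. We can thus write $\{i,j\}=\{k,l\}$ in such a way that $\F$ contains all words with $(x_k,x_l)=(+,-)$.

Every word with $x_k=-$ and $x_l\ne-$ has a neighbor of this form, and hence is not in $\F$. If $\F^*$ is a star, then every word of $\F$ has $x_k=-$ or $x_l=-$, and we conclude that $\F=\St_l$. If $p$ is a head of $\F^*$, then no word of $\F$ has $x_k=x_l=-$, and we conclude that $k$ is a head of $\F$.
\end{proof}

Lemmas \ref{shift}, \ref{shiftedcase} and \ref{unshift} prove Proposition \ref{structure}.

\textbf{Proof of Theorem \ref{classification}.}
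We saw in Section 3 that the sets in the theorem are independent of density $\gamma$. For the converse fix $1\le a<s$. We show by induction on $n\ge2s$ that every largest independent set $\F$ of $G(n,a,s)$ is as in Example \ref{example}, with $h=n$ if $n<\nu$, and with $\nu-1\le h\le\nu$ otherwise.

For $n=2s$, Lemma \ref{basic} (b) shows that the components are complete bipartite graphs, one for each pair of complementary $s$-sets. The set $\F$ consists of one side of each component, which is the example with $K=[n]$.

Let $n>2s$. If $\F$ is a star, then $n\le\nu$ by Lemma \ref{numbers} (a), and we take $K=[n]$. Otherwise $\F$ has a head $p$, and Lemma \ref{head} applies. In particular $n\ge\nu$. By induction $\F^p$ is as in Example \ref{example}, and its value of $h$ satisfies $\nu-1\le h\le\nu$, also when $h=n-1<\nu$. We keep $K$ and $\C$ and make $p$ the first element of $[n]\setminus K$. The resulting example is $\F$.\qed

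\section{Arbitrary types}

We compare $\Gamma(n,T)$ with a direct power of a graph on the unit interval. For $0<\kappa<1$, let $H$ be the graph with vertex set $(0,1)$ in which $p\sim q$ if both $p/(1-q)$ and $q/(1-p)$ lie in $[\kappa,1/\kappa]$. For $p\le q$ it suffices to test $p/(1-q)$, because $q/(1-p)$ lies between this number and $1$. The graph has loops, and an independent set may not contain a vertex with a loop.

In $H^n$, two points of $(0,1)^n$ are adjacent if they are adjacent in every coordinate. Let $\mu$ denote Lebesgue measure. All sets in the following lemma and its proof are semialgebraic, and hence measurable. The induction step is the proof of T\'oth \cite{Toth} for finite graphs, which builds on a partition due to Zhu \cite{Zhu}. We repeat it because we need it for measures and for graphs with loops.

\begin{lemma}\label{power}
Every semialgebraic independent set $U$ of $H^n$ satisfies $\mu(N(U))\ge\mu(U)/\kappa$. In particular $\mu(U)\le\kappa/(1+\kappa)$.
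\end{lemma}
\begin{proof}
Let $n=1$ and $\lambda=\kappa/(1+\kappa)$. The points of $[\lambda,1-\lambda]$ have loops, so they are not in $U$. Map each $p\in U$ with $p<\lambda$ to its neighbor $1-p/\kappa>\lambda$. Map each $p'\in U$ with $p'>1-\lambda$ to its neighbor $(1-p')/\kappa<1-\lambda$. Both maps multiply the measure by $1/\kappa$. If such points $p$ and $p'$ had the same image $q$, then $\lambda<q<1-\lambda$, and $p/(1-p')=(1-q)/q$ would lie in $[\kappa,1/\kappa]$. Then $p\sim p'$, which is impossible. This proves the case $n=1$.

For $n>1$ write the vertices as $(x,y)\in H\times H^{n-1}$. Let $U_1$ consist of those $(x,y)\in U$ for which there is no $(x',y)\in U$ with $x'\sim x$, and let $U_2=U\setminus U_1$. Put
\begin{align*}
Z&=\{(x,y): x\sim x'\text{ for some }(x',y)\in U_1\},\\
Y&=U_2\cup(Z\setminus N(U)),\\
M&=\{(x,y'): y'\sim y\text{ for some }(x,y)\in Y\}.
\end{align*}
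The sections of $U_1$ with fixed $y$ are independent in $H$, so $\mu(Z)\ge\mu(U_1)/\kappa$. By the definition of $U_1$ we have $Z\cap U=\emptyset$.

For every $(x,y)\in Y$ there is a point $(x',y)\in U$ with $x'\sim x$. Hence $M\subseteq N(U)$. As $Y\cap N(U)=\emptyset$, it follows that $M\cap Y=\emptyset$. So the sections of $Y$ with fixed $x$ are independent in $H^{n-1}$, and $\mu(M)\ge\mu(Y)/\kappa$ by induction. Finally $M\cap Z=\emptyset$, since a common point would give an edge between $U_1$ and $Y$. Therefore
\[
\mu(N(U))\ge\mu(Z\cap N(U))+\frac{\mu(Z\setminus N(U))+\mu(U_2)}\kappa\ge\mu(Z)+\frac{\mu(U_2)}\kappa\ge\frac{\mu(U)}\kappa.\qedhere
\]
\end{proof}

\textbf{Proof of Theorem \ref{general}.}
\underline{Part 1}. The lower bound.

Let $a\le b$ be in $T$. After complementation we may assume that $a+b\le n$. For a flag of type $T$ let $A$ be its $a$-set and $C$ the complement of its $b$-set. The flags with $\min A<\min C$ have density $a/(a+n-b)$. Two of them are not in general position, since otherwise $A\subseteq C'$ and $A'\subseteq C$, and so $\min A<\min C\le\min A'<\min C'\le\min A$.

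\underline{Part 2}. Typical points.

Put $\varepsilon=\sqrt{15(\ln\ell)/\ell}$, $\kappa_0=\rho/(1-\rho)$ and $\kappa=\kappa_0+6\varepsilon$. Then $\kappa/(1+\kappa)\le\rho+6\varepsilon$. If $\kappa\ge1$ we are done, because a regular graph with at least one edge has independence ratio at most $\frac12$. So let $\kappa<1$. Then $\varepsilon<\frac16$, $\ell>100$ and
\begin{equation}\label{kappa}
\frac{\kappa_0+2\varepsilon}{1-2\varepsilon}<\kappa.
\end{equation}
For $w\in(0,1)^n$ with distinct coordinates, let $A_t(w)$ be the set of positions of its $t$ smallest coordinates, and put $f(w)=\{A_t(w):t\in T\}$. If $w$ is uniformly distributed, then so is the flag $f(w)$. Put $m_t=\max\{\ell,\min\{t,n-t\}\}$. We call $w$ \emph{typical} if for all $t\in T$
\[
\{i:nw_i\le t-\varepsilon m_t\}\subseteq A_t(w)\subseteq\{i:nw_i\le t+\varepsilon m_t\}.
\]
If one of these inclusions fails, then a binomial variable with variance $\sigma^2\le2m_t$ deviates from its mean, in a given direction, by at least $d=\varepsilon m_t$. By Bernstein's inequality this has probability at most
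\[
\exp\left(-\frac{d^2}{2\sigma^2+2d/3}\right)\le\exp(-\varepsilon^2m_t/5)\le m_t^{-3},
\]
where we used $m_t/\ln m_t\ge\ell/\ln\ell$. So the points that are not typical have measure at most $2\bigl(2\ell\cdot\ell^{-3}+2\sum_{j>\ell}j^{-3}\bigr)\le6/\ell^2$.

\underline{Part 3}. The upper bound.

Let $w$ and $w'$ be typical and adjacent in $H^n$. We claim that $f(w)$ and $f(w')$ are in general position. By symmetry it suffices to consider $A_a(w)$ and $A_b(w')$ with $a\le b$ in $T$. Put $u=n-b$. Since $a+u\ge\ell$, both $m_a$ and $m_b$ are at most $2\max\{a,u\}$. The definition of $\rho$ gives $\min\{a,u\}\le\kappa_0\max\{a,u\}$, and in particular $a\ne u$.

If $a<u$ and $i\in A_a(w)\cap A_b(w')$, then $nw_i\le a+2\varepsilon u$ and $n(1-w'_i)\ge u-2\varepsilon u$. By \eqref{kappa} this gives $w_i/(1-w'_i)<\kappa$. If $a>u$ and $i\notin A_a(w)\cup A_b(w')$, then $nw_i>a-2\varepsilon a$ and $n(1-w'_i)<u+2\varepsilon a$. This gives $(1-w'_i)/w_i<\kappa$. Both conclusions contradict $w_i\sim w'_i$, and the claim follows.

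So if $\F$ is independent in $\Gamma(n,T)$, then the typical points $w$ with $f(w)\in\F$ form a semialgebraic independent set of $H^n$. By Lemma \ref{power}, the density of $\F$ is at most
\[
\frac\kappa{1+\kappa}+\frac6{\ell^2}\le\rho+6\varepsilon+\frac6{\ell^2}\le\rho+24\sqrt{\frac{\ln\ell}\ell}.
\]
This proves the theorem.\qed

\begin{remark}\label{odd}
Let $n$ be odd, and suppose that $T$ contains $\frac{n-1}2$ or $\frac{n+1}2$ but no two elements with sum $n$. Then $\iota(\Gamma(n,T))=\rho=\frac{n-1}{2n}$ exactly.

To see this, choose from every pair $\{i,n-i\}$ an element $i\notin T$, and let $c$ be a product of the corresponding transpositions $(i,i+1)$. Let $\omega$ be the permutation $i\mapsto n+1-i$, and put $g=c\omega$. Then $g^2=c\cdot\omega c\omega$ is a product of all $n-1$ transpositions $(i,i+1)$, each taken once, so it is an $n$-cycle. As $g$ commutes with it, $g$ is one of its powers, and $g^n=1$. For a permutation $\pi$ put $f_\pi=\{\pi([t]):t\in T\}$. Then $f_\pi=f_{\pi c}$ is adjacent to $f_{\pi g}$. So the flags $f_{\pi g^j}$ form a closed walk of length $n$, and at most $\frac{n-1}2$ of its terms lie in an independent set. Averaging over $\pi$ gives $\iota\le\frac{n-1}{2n}$, and $\rho\ge\frac{n-1}{2n}$ is clear.
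\end{remark}

\section{Open problems}

The exact independence number for arbitrary $T$ remains open. Theorem \ref{general} shows that subtypes with at most two elements determine the independence ratio asymptotically. The following example shows that $\iota(\Gamma(n,T))$ is not always equal to the largest independence ratio of such a subtype.

\begin{example}
Let $n\ge9$ and $T=\{1,n-3,n-2\}$, and write the flags as $(A,B_1,B_2)$. The subtype $\{1,n-2\}$ has independence ratio larger than $\frac13$, and all other proper subtypes have ratio at most $\frac13$. Take the largest independent set of type $\{1,n-2\}$ from Theorem \ref{classification} with $K=\{n-4,\dots,n\}$ and with $\C$ consisting of the $2$-subsets of $K$ that contain $n$. Let $\F$ be its preimage in $\Gamma(n,T)$.

Now add all flags with $A\cup([n]\setminus B_2)\subseteq K$ and $n\in B_2\setminus B_1$. None of them is in $\F$. In the enlarged set, every flag satisfies $A\not\subseteq K$ or $n\notin B_1$. A new flag is in general position to no flag of either kind, so the enlarged set is independent.
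\end{example}

Problem 1: Determine $\alpha(\Gamma(n,T))$ for $|T|=3$. By our results and the list in \cite[Section 2]{Metsch}, all types are now settled for $n\le7$. For $n=8$ only $\{1,3,6\}$ and $\{1,5,6\}$ remain, up to complementation.

Problem 2: Can the error term in Theorem \ref{general} be replaced by $O(1/\ell)$?

\end{document}
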